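\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hyp}{Assumption}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Rc}{\mathfrak R}
\newcommand{\Tc}{\mathfrak T}
\newcommand{\tRc}{\tilde{\mathfrak R}}
\newcommand{\tTc}{\tilde{\mathfrak T}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of inverse resonance stability]{A Short Proof of
Stability for the Inverse Resonance Problem on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

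\begin{document}

\begin{abstract}
Bledsoe proved that two compactly supported potentials without half-bound
states, normalized to rule out translations, have close primitives if the
zeros and poles of their reflection coefficients are $\eps$-close in a large
disk of radius $R$. We give a short, self-contained proof in which one contour
integral takes the place of the transformation operators. When the potentials
differ by a function in $L^p$, $1<p\le2$, it yields an error of order
$(R^{-1/3}+\eps^{1/4})^{1-1/p}$. This improves the original estimate, requires
no relation between $\eps$ and $R$, and holds for complex potentials.
\end{abstract}

\maketitle

\section{Introduction}

A compactly supported potential $q$ in the Schr\"odinger equation
\begin{equation}\label{se}
-y''+q(x)y=z^2y,\quad x\in\real,
\end{equation}
has a reflection coefficient that is meromorphic in $z$, with poles at the
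square roots of the eigenvalues and resonances. The poles alone do not
determine $q$; see Korotyaev \cite{Korotyaev}. Bledsoe \cite{Bledsoe} took
both the poles and the zeros as data and proved stability when only those in a
disk of radius $R$ are known, each up to an error $\eps$. Our purpose is to
give a simpler proof of his theorem.

The argument in \cite{Bledsoe} follows that of Marletta, Shterenberg, and
Weikard \cite{MSW} for the half-line. The data are first converted into a bound
on the real axis. Fourier inversion then gives a bound for a transformation
kernel on one side of a triangle, and iteration of an integral equation in two
variables carries that bound to the diagonal. On the line, Bledsoe also uses a
resonance-free strip and treats the zeros of the reflection coefficient near
the real axis separately. Later work on the half-line keeps the transformation
operators. Geynts and Shkalikov \cite{GS} improve the rate in \cite{MSW} (to
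one better than we obtain on the line), and Shterenberg \cite{Shterenberg}
treats Robin boundary conditions.

Our proof has two steps. First, we find a horizontal segment that avoids the
zeros and poles, and show that the ratio of the two reflection coefficients is
close to one on it. Second, we observe that the difference of the reflection
coefficients, multiplied by two Jost solutions, equals
$(iz)^{-1}\int_{-1}^x(q-\tilde q)$ up to an odd entire function and a
remainder. On integrating over a semicircle, the odd function drops out and the
remainder contributes little. No transformation operator, Fourier inversion,
or resonance-free strip is needed. Beyond Cauchy's theorem and H\"older's
inequality, we quote only Jensen's formula and Hadamard's factorization
theorem.

Both steps draw on earlier ideas. In the first, the estimate for the tail of
the Hadamard product and the control of its exponential factor high on the
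imaginary axis come from \cite{MSW,Bledsoe}. A horizontal path that stays away
from the zeros is used in \cite{GS,Shterenberg}. The second step is a version
of the contour method of Levinson \cite{Levinson}, developed by Yurko into the
method of spectral mappings \cite{FY}. Our odd function is the analogue of the
entire function in Bennewitz's proof of the local Borg--Marchenko theorem
\cite{Bennewitz}. Expressing a difference of potentials through a difference of
scattering data is classical in stability theory; see Marchenko
\cite{Marchenko} and Lundina and Marchenko \cite{LM}. Bondarenko
\cite{Bondarenko} recently used contour formulas of this kind for the primitive
of a potential on a tree. What we add is that a semicircle of finite radius
fits the finite data problem directly and makes the rest of the machinery
unnecessary.

Section~\ref{scat} collects the elementary facts about Jost solutions. The two
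steps occupy sections~\ref{zeros} and~\ref{pots}. The stability estimate is
Theorem~\ref{main}, and Corollary~\ref{original} recovers Bledsoe's theorem in
its original form.

\section{Scattering theory}\label{scat}

Fix $Q,\delta>0$. Throughout, a potential is an integrable, possibly
complex-valued function $q$ with support in $[-1,1]$ and $\norm{q}_1\le Q$.
Unless stated otherwise, the positive constants $C$ and $c$, and those implied
by $O(\cdot)$, depend only on $Q$ and $\delta$.

The Jost solutions $f^\pm(x,z)$ are the solutions of \eqref{se} that equal
$e^{\pm izx}$ for $\pm x\ge1$. Put $m^\pm=e^{\mp izx}f^\pm$, $J^+=[x,1]$, and
$J^-=[-1,x]$. Variation of constants gives, for $\pm x\le1$,
\begin{equation}\label{volterra}
m^\pm(x,z)=1+\int_{J^\pm}\frac{e^{2iz\abs{t-x}}-1}{2iz}\,q(t)m^\pm(t,z)\,dt.
\end{equation}
Define
\begin{equation}\label{ws}
w(z)=2iz-\int_{-1}^1q(t)m^+(t,z)\,dt,\qquad
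s(z)=\int_{-1}^1e^{2izt}q(t)m^+(t,z)\,dt.
\end{equation}
Then $s(0)=-w(0)$, and
\begin{equation}\label{connect}
2izf^+(x,z)=w(z)f^-(x,-z)+s(z)f^-(x,z).
\end{equation}
Indeed, for $x\le-1$ this is \eqref{volterra}, and both sides solve \eqref{se}.
Thus $w$ and $s$ are the Wronskians $[f^-(\cdot,z),f^+(\cdot,z)]$ and
$[f^+(\cdot,z),f^-(\cdot,-z)]$, called $w$ and $s^-$ in \cite{Bledsoe}. The
transmission coefficient is $\Tc=2iz/w$ and the left reflection coefficient is
$\Rc=s/w$. We set
\[
\kappa=1+Qe^{2Q},\qquad \Omega=\set{z:\im z\ge0,\ \abs{z}\ge\kappa}.
\]

\begin{lem}\label{jost}
Let $x\in[-1,1]$. The functions $f^\pm(x,\cdot)$, $w$, and $s$ are entire, and
$\abs{w(z)},\abs{s(z)}\le Ce^{6\abs{z}}$. For $z\in\Omega$ we have
\begin{gather}
\label{bounds}
\abs{m^\pm(x,z)}\le e^{2Q},\qquad \abs{w(z)}\ge\abs{z},\qquad
\abs{\Rc(z)}\le\frac{\kappa e^{2\im z}}{\abs{z}},\\
\label{masym}
m^\pm(x,z)=1+\frac1{2iz}\int_{J^\pm}\bigl(e^{2iz\abs{t-x}}-1\bigr)q(t)\,dt
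+O(\abs{z}^{-2}),\\
\label{Tasym}
\Tc(z)=1+\frac1{2iz}\int_{-1}^1q(t)\,dt+O(\abs{z}^{-2}).
\end{gather}
\end{lem}

\begin{proof}
Let $\nu=\max(0,-\im z)$. The kernel in \eqref{volterra} equals
$\int_0^{\abs{t-x}}e^{2izu}\,du$, so it is entire in $z$ and bounded by
$2e^{2\nu\abs{t-x}}$. In the $n$th term of the Neumann series the variables are
ordered and their gaps add up to at most $2$. That term is therefore bounded by
$e^{4\nu}(2Q)^n/n!$. Hence $m^\pm(x,\cdot)$ is entire and
$\abs{m^\pm}\le e^{2Q+4\nu}$. By \eqref{ws},
\[
\abs{w(z)-2iz}\le\kappa e^{4\nu},\qquad
\abs{s(z)}\le\kappa e^{2\abs{\im z}+4\nu}.
\]
This proves the growth bounds and \eqref{bounds}. On $\Omega$ the kernel is
also bounded by $1/\abs{z}$, so $m^\pm=1+O(1/\abs{z})$. Substituting this into
\eqref{volterra} and \eqref{ws} gives \eqref{masym} and \eqref{Tasym}.
\end{proof}

\section{The difference of two reflection coefficients along a segment}
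\label{zeros}

We compare two potentials $q$ and $\tilde q$, and mark everything that belongs
to the second with a tilde. Write $\mathcal D(R)=\set{z:\abs{z}<R}$. Zeros are
always counted with multiplicity.

\begin{definition}
The class $B_\delta(Q)$ consists of the potentials with
$\abs{w(0)}\ge\delta$.
\end{definition}

For such a potential \eqref{connect} shows that $w$ and $s$ have no common
zero. Their zeros are therefore exactly the poles and the zeros of $\Rc$.

\begin{definition}
The zeros of two entire functions $F$ and $\tilde F$ are \emph{$\eps$-close in
$\mathcal D(R)$} if finitely many zeros of $F$ can be matched one-to-one with
zeros of $\tilde F$ in such a way that matched zeros differ by at most $\eps$
and neither function has an unmatched zero in $\mathcal D(R)$.
\end{definition}

This includes the situation in \cite{Bledsoe}, where both members of each pair
lie in the disk. Our standing hypotheses are the following. The last of them is
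the normalization used in \cite{Bledsoe} to exclude translations of the
potential.

\begin{hyp}\label{data}
The potentials $q$ and $\tilde q$ belong to $B_\delta(Q)$, and $R>0$,
$\eps\ge0$. The zeros of $w$ and $\tilde w$ are $\eps$-close in
$\mathcal D(R)$, and so are those of $s$ and $\tilde s$. Moreover,
$s'(0)/s(0)=\tilde s'(0)/\tilde s(0)$.
\end{hyp}

We measure the quality of the data by the single number
\begin{equation}\label{rho}
\rho=\bigl(R^{-1/3}+\eps^{1/4}\bigr)^{-1},\qquad\text{so that}\quad
R\ge\rho^3,\quad \eps\le\rho^{-4},
\end{equation}
and we let $L_h$ be the segment $\set{z:\im z=h,\ \abs{z}\le\rho}$.

\begin{prop}\label{segment}
There is $\rho_0=\rho_0(Q,\delta)>\kappa+2$ with the following property. If
Assumption~\ref{data} holds and $\rho\ge\rho_0$, then for some
$h\in[\kappa+1,\kappa+2]$,
\[
|\Rc(z)-\tRc(z)|\le C\rho^{-2},\qquad z\in L_h.
\]
\end{prop}

The proof rests on two lemmas. In both, $q,\tilde q\in B_\delta(Q)$, and
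$(F,\tilde F)$ stands for either $(w,\tilde w)$ or $(s,\tilde s)$.

\begin{lem}\label{count}
There is $\gamma=\gamma(Q,\delta)>0$ such that $F$ has no zeros in
$\mathcal D(\gamma)$. For every $t>0$, the number $n(t)$ of zeros $a$ of $F$
with $\abs{a}\le t$ is at most $Ct$, and
$\sum_{\abs{a}\ge t}\abs{a}^{-2}\le C/t$.
\end{lem}

\begin{proof}
Since $\abs{F(0)}\ge\delta$, Jensen's formula and Lemma~\ref{jost} give
\[
\int_0^t\frac{n(u)}{u}\,du
=\frac1{2\pi}\int_0^{2\pi}\log\abs{\frac{F(te^{i\varphi})}{F(0)}}\,d\varphi
\le6t+A
\]
with $A=A(Q,\delta)>0$. Taking $t=1$ shows that every zero has modulus at least
$\gamma=e^{-6-A}$. For $t\ge\gamma$ we get
$n(t)\le\int_t^{et}n(u)u^{-1}\,du\le(6e+A/\gamma)t$. Finally, the sum is at
most $2\int_t^\infty n(u)u^{-3}\,du$.
\end{proof}

\begin{lem}\label{ratio}
Let the zeros of $F$ and $\tilde F$ be $\eps$-close in $\mathcal D(R)$. Suppose
that $\abs{z}\le R/2$, that $z$ has distance at least $d>0$ from the zeros of
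$F$, and that $2\eps\le\min(d,\gamma)$. Then
\begin{equation}\label{ratioeq}
\frac{\tilde F(z)}{F(z)}=\frac{\tilde F(0)}{F(0)}
\exp\Bigl(\beta_Fz+O\bigl(\abs{z}^2(\eps/d+1/R)\bigr)\Bigr),
\end{equation}
where $\beta_F=\tilde F'(0)/\tilde F(0)-F'(0)/F(0)$.
\end{lem}

\begin{proof}
Let $E(\zeta)=(1-\zeta)e^\zeta$. As $F$ has order at most one and $F(0)\ne0$,
Hadamard's theorem states that
\[
F(z)=F(0)e^{zF'(0)/F(0)}\prod_{F(a)=0}E(z/a),
\]
and likewise for $\tilde F$. For a matched pair $a,\tilde a$, integrating the
logarithmic derivative of $u\mapsto E(z/u)$ along the segment from $a$ to
$\tilde a$ gives
\[
\frac{E(z/\tilde a)}{E(z/a)}=\exp\int_a^{\tilde a}\frac{z^2\,du}{u^2(u-z)}.
\]
On that segment $\abs{u}\ge\abs{a}/2$ and $\abs{u-z}\ge d/2$, so the integral
has modulus at most $8\eps\abs{z}^2/(d\abs{a}^2)$. An unmatched zero $a$ of
either function satisfies $\abs{a}\ge R\ge2\abs{z}$, so
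$\abs{\log E(z/a)}\le\abs{z}^2/\abs{a}^2$. Sum these two bounds using
Lemma~\ref{count} with $t=\gamma$ and $t=R$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{segment}]
The function $s$ has at most $C\rho$ zeros in $\mathcal D(2\rho)$. Let
$d=c/\rho$, with $c$ so small that the intervals of radius $d$ about their
imaginary parts have total length less than one. Choose
$h\in[\kappa+1,\kappa+2]$ outside these intervals. For large $\rho_0$ we have
$d\le1$, and $L_h$ has distance at least $d$ from all zeros of $s$. The zeros
of $w$ lie outside $\Omega$, hence below the line $\im z=\kappa$, so they have
distance at least $d$ from both $L_h$ and the segment $[i\rho,2i\rho]$.

By \eqref{rho}, for large $\rho_0$ we also have $2\rho\le R/2$ and
$2\eps\le\min(d,\gamma)$, and $\eps/d+1/R\le C\rho^{-3}$. Thus \eqref{ratioeq}
holds for $s$ on $L_h$ and for $w$ on $L_h\cup[i\rho,2i\rho]$, in each case
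with error term $O(\abs{z}\rho^{-2})$.

Now $\beta_s=0$ by assumption. To bound $\beta_w$, note that
$\tilde w/w=\Tc/\tTc=1+O(1/\rho)$ on $[i\rho,2i\rho]$. Dividing \eqref{ratioeq}
at $z=i(\rho+\tau)$ by the same formula at $z=i\rho$ gives
\[
e^{i\beta_w\tau}=1+O(1/\rho),\qquad 0\le\tau\le\rho.
\]
For large $\rho_0$, the principal logarithm of the left side is continuous in
$\tau$ and vanishes at $\tau=0$, so it equals $i\beta_w\tau$. Taking
$\tau=\rho$ yields $\beta_w=O(\rho^{-2})$.

Finally, divide \eqref{ratioeq} for $s$ by \eqref{ratioeq} for $w$. Since
$\Rc(0)=\tRc(0)=-1$, the constant factors cancel, and
\[
\tRc(z)/\Rc(z)=1+O(\abs{z}\rho^{-2}),\qquad z\in L_h.
\]
The result follows because $\abs{\Rc(z)}\le C/\abs{z}$ on $L_h$ by
\eqref{bounds}.
\end{proof}

\section{The difference of the potentials}\label{pots}

Let $p\in(1,2]$ and $\theta=(p-1)/p$, and suppose that $v=q-\tilde q$ belongs
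to $L^p(\real)$. The next estimate holds for any two such potentials and makes
no use of their zeros and poles.

\begin{prop}\label{contour}
For all $\rho>\kappa+2$, $h\in[\kappa+1,\kappa+2]$, and $x\in[-1,1]$,
\[
\abs{\int_{-1}^xv(t)\,dt}\le C\left(\int_{L_h}|\Rc-\tRc|\,\abs{dz}
+\rho^{-1}+\norm{v}_p\rho^{-\theta}\right).
\]
\end{prop}

\begin{proof}
We fix $x$ and omit it from the notation. By \eqref{connect},
$\Tc(z)f^+(z)=f^-(-z)+\Rc(z)f^-(z)$ on $\Omega$. Multiply by $\tilde f^-(z)$
and subtract the same identity with the potentials interchanged. Since
$f^+\tilde f^-=m^+\tilde m^-$ and $\tilde f^+f^-=\tilde m^+m^-$, we obtain
\begin{equation}\label{key}
\Tc m^+\tilde m^--\tTc\tilde m^+m^-=G+(\Rc-\tRc)f^-\tilde f^-,
\end{equation}
where
\[
G(z)=f^-(-z)\tilde f^-(z)-\tilde f^-(-z)f^-(z).
\]
We integrate \eqref{key} over the semicircle $\Gamma$ given by
$z=\rho e^{i\varphi}$, $0\le\varphi\le\pi$. The function $G$ is entire and odd,
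so its primitive is even and $\int_\Gamma G\,dz=0$.

Each factor on the left of \eqref{key} is $1+O(1/\rho)$ on $\Gamma$. Up to
$O(\rho^{-2})$, that side is therefore
$(\Tc-\tTc)+(m^+-\tilde m^+)-(m^--\tilde m^-)$. By \eqref{masym} and
\eqref{Tasym}, it equals
\[
\frac1{iz}\int_{-1}^xv(t)\,dt
+\frac1{2iz}\int_{-1}^1\sgn(t-x)e^{2iz\abs{t-x}}v(t)\,dt+O(\rho^{-2}).
\]
H\"older's inequality bounds the second integral by
\[
\norm{v}_p\left(\frac{\theta}{\im z}\right)^\theta
\le\norm{v}_p\rho^{-\theta}(\sin\varphi)^{-1/2},
\]
which is integrable over $0<\varphi<\pi$. As $dz/(iz)=d\varphi$, we conclude
that
\begin{equation}\label{formula}
\pi\int_{-1}^xv(t)\,dt=\int_\Gamma(\Rc-\tRc)f^-\tilde f^-\,dz
+O\bigl(\rho^{-1}+\norm{v}_p\rho^{-\theta}\bigr).
\end{equation}

The integrand in \eqref{formula} has no poles in $\Omega$, so by Cauchy's
theorem the part of $\Gamma$ above $L_h$ may be replaced by $L_h$. The new path
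lies in $\Omega$ and in the strip $0\le\im z\le h$. There \eqref{bounds} gives
$|f^-\tilde f^-|\le C$ and $|\Rc-\tRc|\le C/\abs{z}$. The two remaining arcs of
$\Gamma$ have length at most $\pi h/2$ each, so they contribute $O(1/\rho)$.
The segment contributes at most $C\int_{L_h}|\Rc-\tRc|\,\abs{dz}$.
\end{proof}

\begin{thm}\label{main}
There is a constant $C=C(Q,\delta)$ such that, whenever Assumption~\ref{data}
holds and $q-\tilde q\in L^p(\real)$ with $p\in(1,2]$,
\[
\sup_{x\in[-1,1]}\abs{\int_x^1(q-\tilde q)}
\le C\bigl(1+\norm{q-\tilde q}_p\bigr)
\bigl(R^{-1/3}+\eps^{1/4}\bigr)^{(p-1)/p}.
\]
\end{thm}

\begin{proof}
Define $\rho$ by \eqref{rho}. If $\rho<\rho_0$, the left side is at most
$2Q\le2Q\rho_0\rho^{-\theta}$. Otherwise, take $h$ from
Proposition~\ref{segment}. Since $L_h$ has length at most $2\rho$,
Proposition~\ref{contour} gives
$|\int_{-1}^xv|\le C(1+\norm{v}_p)\rho^{-\theta}$ for every $x\in[-1,1]$. Now
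write $\int_x^1v=\int_{-1}^1v-\int_{-1}^xv$.
\end{proof}

It remains to compare this with \cite[Theorem~5.3]{Bledsoe}. That theorem
asserts the inequality below for real potentials, sufficiently large $R$, and
$\eps$ below a threshold depending on $R$.

\begin{cor}\label{original}
Let $Q_p>0$. There is a constant $C=C(Q,Q_p,\delta)$ such that, whenever
Assumption~\ref{data} holds with $R\ge e$, and $\norm{q-\tilde q}_p\le Q_p$
with $p\in(1,2]$,
\begin{equation*}
\begin{split}
\sup_{x\in[-1,1]}\abs{\int_x^1(q-\tilde q)}
&\le C(\log R)^{2(p-1)/(2p-1)}R^{-(p-1)^2/(9p(2p-1))}\\
&\qquad+C(p-1)^{-1/p}\bigl(\eps^{6/7}R^{11/9}+\eps^{1/7}R^{1/9}\bigr).
\end{split}
\end{equation*}
\end{cor}

\begin{proof}
If $\eps\le R^{-4/3}$, Theorem~\ref{main} bounds the left side by
$CR^{-(p-1)/(3p)}$. This is at most the first term on the right, because
$\log R\ge1$ and $(p-1)/(9(2p-1))\le1/3$. If $\eps>R^{-4/3}$, then
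$(p-1)^{-1/p}\eps^{6/7}R^{11/9}\ge R^{5/63}\ge1$, while the left side is at
most $2Q$.
\end{proof}

For $p=2$ and $\eps=0$, for example, Theorem~\ref{main} gives the rate
$R^{-1/6}$ in place of $(\log R)^{2/3}R^{-1/54}$. The conditional stability
statement \cite[Corollary~5.4]{Bledsoe} follows on replacing $p$ by $\min(p,2)$
and taking $R$ large and $\eps$ small, which may now be done independently. The
right reflection coefficient $s(-z)/w(z)$ needs no separate argument, since
Assumption~\ref{data} is unchanged when $s(z)$ and $\tilde s(z)$ are replaced
by $s(-z)$ and $\tilde s(-z)$.

\end{document}
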